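\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\codepth}{codepth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ca}{ca}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\IID}{IID}
\DeclareMathOperator{\mo}{mod}
\DeclareMathOperator{\coh}{coh}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathsf{D}}
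\newcommand{\sg}{\mathsf{sg}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\lotimes}{\otimes^{\mathbf L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{Question}{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

\title[Generation of singularity categories via the codepth]{Generation of singularity categories via semicontinuity of the codepth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the singularity category of a commutative Noetherian ring $R$ has a generator if and only if the codepth $\edim(R_\p)-\depth(R_\p)$ is an upper semicontinuous function of the prime ideal $\p$. The same criterion decides whether the bounded derived category of coherent sheaves on a Noetherian scheme has a generator. As applications, we determine the rings whose module category has an extension generator, and we show that a generator forces the infinite injective dimension locus of every finitely generated module to be closed. These results answer questions of Dey, Liu, Mifune, and Otake. We also prove that the module category of $R$ has a strong generator exactly when its bounded derived category has one, and we characterize this property by relative cohomological annihilators.
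\end{abstract}

\maketitle

\section{Introduction}

Fix a commutative Noetherian ring $R$. Write $\mo(R)$ for the category of finitely generated $R$-modules, $\D^f(R)$ for its bounded derived category, and $\D_{\sg}(R)$ for the singularity category of Buchweitz \cite{Buchweitz} and Orlov \cite{Orlov}. If one of these categories has a generator, then all three do; cf.\ \ref{def mod gen}. Iyengar and Takahashi \cite{IT2019} related this property to the geometry of $\Spec(R)$. They found a necessary condition, that the singular locus $\Sing(R)$ be closed, and a sufficient one, that $R/\p$ be regular on a nonempty open set for every prime ideal $\p$. Versions for schemes are due to Elagin, Lunts, and Schn\"urer \cite{ELS} and to Dey and Lank \cite{DL}.

The picture for strong generators is similar. Aoki \cite{Aoki} proved that $\D^f(R)$ has one when $R$ is quasi-excellent of finite Krull dimension. Building on \cite{IT2016, EL}, Dey, Lank, and Takahashi \cite{DLT} proved that the categories $\mo(R/\p)$ all have strong generators if and only if the categories $\D^f(R/\p)$ all do, if and only if every $R/\p$ has nonzero cohomological annihilator.

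Dey, Liu, Mifune, and Otake \cite{DLMO} posed the following problem.

\begin{Question}
Which rings have a singularity category with a (strong) generator?
\end{Question}

They treated strong generators for rings with isolated singularities, and they used annihilators of cohomology to describe when the categories $\D_{\sg}(R/\p)$ all have generators. Like the criteria of \cite{IT2019, DLT}, the latter result concerns all the quotients $R/\p$ at once. For a single ring, neither of the two conditions of Iyengar and Takahashi is the right one. Example \ref{example} exhibits two square-zero extensions of the same domain by a free module of rank one. Both are singular at every point; the first has a generator, while the second and the domain itself have none.

Our main result settles the Question for generators, with no hypothesis on the ring. The \emph{codepth} of a local ring is its embedding dimension minus its depth.

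\begin{theorem}\label{T1} (See \ref{main} and \ref{schemes})
For a commutative Noetherian ring $R$, the following are equivalent.
\begin{enumerate}
\item $\D_{\sg}(R)$ has a generator.
\item For each integer $c$, the set $\{\p\in\Spec(R)\mid \codepth(R_\p)\geq c\}$ is closed.
\end{enumerate}
More generally, for a Noetherian scheme $X$, the category $\D^b(\coh X)$ has a generator if and only if $x\mapsto\codepth(\mathcal O_{X,x})$ is upper semicontinuous.
\end{theorem}

For $c=1$ the set in (2) is $\Sing(R)$. Thus the known obstruction is the first in a sequence of obstructions, and there are no others.

The proof compares the local rings $R_\q$ and $(R/\p)_\q$ at a general point $\q$ of $V(\p)$, where the second ring may well be singular. In Section \ref{Section local} we establish a dichotomy. If the codepth does not jump at $\q$, then the residue field of $\q$ splits off a Koszul complex on $(R/\p)_\q$ in the derived category of $R_\q$. If it jumps, then the residue field has a self-extension of degree two over $(R/\p)_\q$ that is not nilpotent over $R_\q$. The arguments start from Vasconcelos's work \cite{Vasconcelos} on conormal modules. Splitting residue fields off Koszul complexes is also how Ballard, Iyengar, Lank, Mukhopadhyay, and Pollitz \cite{BILMP} obtain generators from the Frobenius map, and we use their local-global principle.

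The harder implication is $(1)\Rightarrow(2)$. A generator gives no bound on the number of steps needed to build the various residue fields. One therefore has to control $\Ext^j_R(R/\p,-)$ for all $j$ on a single open set, whereas generic freeness handles finitely many $j$ at a time. We do this in Proposition \ref{generic}, by descending an infinitesimal neighborhood of $V(\p)$, generically, to a finitely generated $\Z$-algebra.

It is proved in \cite[Theorem 1.2]{DLMO} that the infinite injective dimension locus
$$\IID(M)=\{\p\in\Spec(R)\mid \id_{R_\p}(M_\p)=\infty\}$$
of a finitely generated module $M$ is closed when $\mo(R)$ has an extension generator (cf.\ \ref{def mod gen}), and it is asked there whether a generator is enough. It is.

\begin{theorem}\label{T2} (See \ref{loci})
Suppose that $\mo(R)$ has a generator. Then:
\begin{enumerate}
\item For each prime ideal $\p$, the complete intersection locus of $R/\p$ contains a nonempty open set.
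\item $\IID(M)$ is closed for each $M\in\mo(R)$.
\end{enumerate}
\end{theorem}

Section \ref{Section strong} deals with the finer notions of generation. For a quotient ring $S$ of $R$ and $M\in\mo(S)$, let $\ca^n_{S|R}(M)$ be the ideal of elements of $S$ that annihilate the image of $\Ext^n_S(M,N)\to\Ext^n_R(M,N)$ for every $N\in\mo(S)$. Part (1) below turns \cite[Theorem 1.3]{DLMO} into a characterization, and part (2) is a form of the theorem of Dey, Lank, and Takahashi for a single ring.

\begin{theorem}\label{T3} (See \ref{extension} and \ref{strong})
The following hold for every commutative Noetherian ring $R$.
\begin{enumerate}
\item $\mo(R)$ has an extension generator if and only if $\dim(R)$ is finite and the codepth is upper semicontinuous on $\Spec(R)$.
\item The conditions below are equivalent.
\begin{enumerate}
\item $\mo(R)$ has a strong generator.
\item $\D^f(R)$ has a strong generator.
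\item For each prime ideal $\p$, with $S=R/\p$, there is $n\geq1$ such that $\bigcap_{M\in\mo(S)}\ca^n_{S|R}(M)\neq0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Finally, \cite{DLMO} asks whether the singularity category of a domain has a strong generator as soon as its annihilator is nonzero, and proves this in dimension at most one. Example \ref{example} gives a two-dimensional counterexample, which has no generator at all. We do not obtain a characterization of strong generation for $\D_{\sg}(R)$ by itself; see Remark \ref{open}.

\section{Notation and Terminology}

Rings are commutative and Noetherian unless they are explicitly constructed otherwise. The residue field at a prime ideal $\p$ is $k(\p)$, and $K(\x;R)$ is the Koszul complex on a sequence $\x$, with homology $\h_i(\x;R)$. Complexes are graded homologically, and $\D(R)$ is the derived category of all $R$-modules. We identify $\Ext^i_R(X,Y)$ with $\Hom_{\D(R)}(X,Y[i])$. The category $\D_{\sg}(R)$ is the Verdier quotient of $\D^f(R)$ by the perfect complexes.

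\begin{chunk}\label{nagata}
\textbf{General points.}
A statement holds for \emph{general} $\q\in V(\p)$ if it holds on $V(\p)\setminus V(b)$ for some $b\in R\setminus\p$. By Nagata's topological criterion \cite[Theorem 24.2]{Matsumura}, a subset $U$ of $\Spec(R)$ is open if and only if it is stable under generalization and, for each $\p\in U$, contains the general $\q\in V(\p)$.
\end{chunk}

\begin{chunk}
\textbf{Codepth.}
For a local ring $A$, set $\codepth(A)=\edim(A)-\depth(A)$. This number is unchanged by completion, and it vanishes exactly when $A$ is regular. We say that the codepth is \emph{upper semicontinuous} on $\Spec(R)$ if condition (2) of Theorem \ref{T1} holds.
\end{chunk}

\begin{chunk}\label{def tri gen}
\textbf{Generators of triangulated categories.}
For classes $\mathcal X,\mathcal Y$ of objects in a triangulated category $\T$, let $\mathcal X*\mathcal Y$ consist of the objects $E$ that fit into a triangle $X\to E\to Y\to X[1]$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. This operation is associative. We write $\mathcal X^{*n}$ for the $n$-fold product, with $\mathcal X^{*0}=\{0\}$. An extension of a direct summand of an object of $\mathcal Y$ by a direct summand of an object of $\mathcal X$ is a direct summand of an object of $\mathcal X*\mathcal Y$.

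Given $G\in\T$, let $\add(G)$ be the class of direct summands of finite direct sums of copies of $G$, and let $\A$ be the class of finite direct sums of shifts of $G$. Then $\thick^n_\T(G)$ consists of the direct summands of objects of $\A^{*n}$, and the union $\thick_\T(G)$ of these classes is the smallest thick subcategory containing $G$. One calls $G$ a \emph{generator} if $\thick_\T(G)=\T$, and a \emph{strong generator} if $\thick^n_\T(G)=\T$ for some $n$. See \cite[Section 2]{BvdB}.
\end{chunk}

\begin{chunk}\label{ghost}
\textbf{Ghost lemma.}
A morphism $f$ in $\T$ is \emph{$\mathcal X$-ghost} if $\Hom_\T(X,f)=0$ for all $X\in\mathcal X$. Induction on $n$ shows that a composite of $n$ such morphisms is $\mathcal X^{*n}$-ghost; compare \cite{Christensen}. In particular, the composite vanishes if its source is a direct summand of an object of $\mathcal X^{*n}$.
\end{chunk}

\begin{chunk}\label{def mod gen}
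\textbf{Generators of module categories.}
A module $G$ is a \emph{generator} of $\mo(R)$ if it lies in no proper subcategory that is closed under direct summands and has the two-out-of-three property for short exact sequences. If $G$ generates $\D_{\sg}(R)$, then $R\oplus G$ generates $\D^f(R)$, and so does the direct sum of $R$ and the homology modules of $G$. This module generates $\mo(R)$ by \cite[Theorem 1]{KS}. Conversely, a generator of $\mo(R)$ generates $\D^f(R)$ and $\D_{\sg}(R)$.

Let $|G|_t$ be the class of direct summands of modules that have a filtration of length $t$ with factors in $\add(G)$, and let $\Omega^s_R$ denote the $s$-th syzygy. Following \cite{IT2016, DLMO}, we say that $\mo(R)$ has a \emph{strong generator} if $\Omega^s_R(\mo(R))\subseteq|G|_t$ for some $G,s,t$, and an \emph{extension generator} if $\Omega^s_R(\mo(R))\subseteq\bigcup_{t}|G|_t$ for some $G,s$. In either case $R\oplus G$ is a generator.
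\end{chunk}

\begin{chunk}\label{syzygy}
\textbf{Syzygies of complexes.}
Let $s\geq0$, and let $X\in\D^f(R)$ satisfy $\h_i(X)=0$ for $i>s$. Choose a resolution $F$ of $X$ by finitely generated projective modules and set $\Omega^s_R(X)=\Coker(F_{s+1}\to F_s)$. Up to projective summands, this module is independent of $F$ and additive in $X$. A triangle $X\to Y\to Z\to X[1]$ of such complexes is realized by a short exact sequence of resolutions. Since $\h_{s+1}(Z)=0$, it yields an exact sequence $0\to\Omega^s_R(X)\to\Omega^s_R(Y)\to\Omega^s_R(Z)\to0$.

Consequently, suppose that $G\in\D^f(R)$ has no homology above degree $s$ and that a module $M$ is a direct summand of an object of $\add(G)^{*t}$, with $t\geq1$. Then $\Omega^s_R(M)\in|R\oplus\Omega^s_R(G)|_t$.
\end{chunk}

\begin{chunk}\label{local-global}
\textbf{A local-global principle.}
Let $X$ be a Noetherian scheme. Its category of perfect complexes has a generator $E$ by \cite[Theorem 3.1.1]{BvdB}; for affine $X$ one can take $E=\mathcal O_X$. If $G\in\D^b(\coh X)$ satisfies $k(x)\in\thick_{\D(\mathcal O_{X,x})}(G_x)$ for every $x\in X$, then $E\lotimes G$ is a generator of $\D^b(\coh X)$. This is \cite[Corollary 1.10]{BILMP}, in the numbering of the arXiv version.
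\end{chunk}

\section{Ideals with free conormal module}\label{Section local}

This section contains the local part of the argument, Proposition \ref{dichotomy}. The first lemma is due to Vasconcelos \cite{Vasconcelos}; we recall the proof.

\begin{lemma}\label{vasconcelos}
Let $(Q,\n)$ be a local ring and $J$ a proper ideal of finite projective dimension. If there is a surjection $\pi\colon J\to(Q/J)^e$, then $\grade(J)\geq e$. If equality holds, then $J$ is generated by a regular sequence of length $e$.
\end{lemma}

\begin{proof}
A nonzero ideal of finite projective dimension contains a regular element \cite[Corollary 1.4.7]{BH}, which settles the case $e=0$. Let $e>0$. By prime avoidance there is a regular element $x\in J$ with $\pi(x)\notin\n(Q/J)^e$, and we may assume that $\pi(x)$ is the first basis vector. The first coordinate of $\pi$ splits the inclusion of $xQ/xJ\cong Q/J$ into $J/xJ$. Hence $J/xQ$ is a direct summand of $J/xJ$, and so it has finite projective dimension over $Q/xQ$. The other coordinates give a surjection $J/xQ\to(Q/J)^{e-1}$, and we conclude by induction.
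\end{proof}

\begin{chunk}\label{def delta}
Let $(A,\m,k)$ be a local ring, $\fa$ a proper ideal, and $B=A/\fa$. Assume that $\fa/\fa^2$ is a free $B$-module, of rank $e$. We set
$$
\delta(A,\fa)=\edim(A)-e-\depth(B).
$$
\end{chunk}

\begin{proposition}\label{dichotomy}
In the setting of \ref{def delta}, the following hold.
\begin{enumerate}
\item $\delta(A,\fa)\geq0$.
\item If $\delta(A,\fa)=0$, then $B$ is a complete intersection, $k\in\thick_{\D(A)}(B)$, and
$$\mo(\widehat B)\subseteq\thick^{\edim(A)+1}_{\D(\widehat A)}(\widehat B).$$
\item If $\delta(A,\fa)>0$, then there is $\chi\in\Ext^2_B(k,k)$ whose image in $\Ext^*_A(k,k)$ is not nilpotent.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\widehat A=Q/I$ and $\widehat B=Q/J$, where $(Q,\n)$ is a regular local ring and $I\subseteq\n^2\cap J$. Then $\dim(Q)=\edim(A)$, the $\widehat B$-module $J/(J^2+I)$ is free of rank $e$, and
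$$
\delta(A,\fa)=(\height(J)-e)+(\dim(B)-\depth(B)).
$$

(1) Both summands are nonnegative, the first by Lemma \ref{vasconcelos}.

(2) Here $\height(J)=e$, so $J$ is generated by a regular sequence $\x=x_1,\dots,x_e$ by Lemma \ref{vasconcelos}. In particular $B$ is a complete intersection. The surjection $J/J^2\to J/(J^2+I)$ of free modules of rank $e$ is bijective, whence $I\subseteq J^2$. Therefore
$$
0\to J/J^2\to Q/J^2\to\widehat B\to0
$$
is an exact sequence of $\widehat A$-modules. The components of its class with respect to the basis $\x$ of $J/J^2$ are morphisms $\beta_i\colon\widehat B\to\widehat B[1]$ in $\D(\widehat A)$. Let $\beta\colon\widehat B\to\widehat B[e]$ be their product.

The Koszul complex $E=K(\x;Q)$ resolves $\widehat B$ over $Q$. In $\D(Q)$, the morphism $\beta_i$ is represented up to sign by the contraction $E\to E[1]$ with the $i$-th dual basis vector of $E_1$. So $\beta$ is represented by a chain map that sends $E_e$ isomorphically onto $E_0$.

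Let $M\in\mo(\widehat B)$, let $F$ be its minimal free resolution over $Q$, and put $L=F\otimes_Q\widehat B$. Then $L$ belongs to $\thick^{\edim(A)+1}_{\D(\widehat A)}(\widehat B)$. As $JM=0$, we have $\h_i(L)\cong M\otimes_QE_i$. Thus the homology of $L$ lies in degrees $0,\dots,e$, and $F\otimes_Q\beta$ induces an isomorphism $\h_e(L)\to\h_0(L)\cong M$. It follows that the composite
$$
\h_e(L)[e]\longrightarrow L\xrightarrow{\ F\otimes_Q\beta\ }L[e]\longrightarrow\h_0(L)[e]
$$
is an isomorphism in $\D(\widehat A)$, where the outer arrows are the truncation maps. Hence $M[e]$ is a direct summand of $L$ in $\D(\widehat A)$, which proves the inclusion.

For $M=k$ we have $L\cong K(\y;\widehat B)$, where $\y$ is a minimal generating set of $\m$. In $\D(A)$ this complex is isomorphic to $K(\y;B)$, so $k\in\thick_{\D(A)}(B)$.

(3) If $I\subseteq\n J$, then $J$ is generated by $e$ elements, which form a regular sequence because $\height(J)\geq e$. This would give $\delta(A,\fa)=0$. So there are $f\in I\setminus\n J$ and a $Q$-linear map $J\to k$ sending $f$ to $1$. Let $J'\supseteq\n J$ be its kernel, and set $H=Q/fQ$. The natural maps form a commutative diagram with exact rows
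$$
\begin{array}{ccccccccccc}
0&\to&fQ/f\n&\to&\n/f\n&\to&H&\to&k&\to&0\\
&&\downarrow&&\downarrow&&\downarrow&&\|&&\\
0&\to&J/J'&\to&\n/J'&\to&\widehat B&\to&k&\to&0
\end{array}
$$
whose left vertical arrow is an isomorphism between copies of $k$. The bottom row consists of $\widehat B$-modules, so it defines a class $\chi\in\Ext^2_{\widehat B}(k,k)$. The top row represents the image $\chi_H$ of $\chi$ in $\Ext^2_H(k,k)$.

The module $\n/f\n\cong\n\lotimes_QH$ is perfect over $H$. Hence $\chi_H\colon k\to k[2]$ has a perfect cone, and becomes invertible in $\D_{\sg}(H)$. Since $0\neq f\in\n^2$, the ring $H$ is singular and $k$ is nonzero in $\D_{\sg}(H)$. Thus $\chi_H$ is not nilpotent. The map $H\to\widehat B$ factors through $\widehat A$, so the image of $\chi$ in $\Ext^*_{\widehat A}(k,k)\cong\Ext^*_A(k,k)$ is not nilpotent either. The restriction of $\chi$ to $B$ is the required class.
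\end{proof}

The class $\chi$ is an element of degree two of the homotopy Lie algebra of $B$; see \cite[Section 10]{Avramov}. The following inequalities are known; compare \cite{Lech} and \cite[Lemma 3.1]{BILMP}.

\begin{corollary}\label{monotone}
(1) If $(A',\m')\to A$ is a flat local homomorphism, then $\codepth(A')\leq\codepth(A)$, with equality when $A/\m'A$ is regular.

(2) For each prime ideal $\p$ of a local ring $A$, one has $\codepth(A_\p)\leq\codepth(A)$.
\end{corollary}

\begin{proof}
(1) By flatness, $\m'A/\m'^2A$ is free of rank $\edim(A')$ over $B=A/\m'A$, and $\depth(A)=\depth(A')+\depth(B)$. Hence $\codepth(A)-\codepth(A')=\delta(A,\m'A)\geq0$. If $B$ is regular, then $\edim(A)\leq\edim(A')+\depth(B)$, so the difference is zero.

(2) Write $\widehat A=Q/I$ with $Q$ regular of dimension $\edim(A)$, and choose a prime ideal $P\supseteq I$ of $Q$ such that $P/I$ lies over $\p$. By (1) and the Auslander--Buchsbaum formula,
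\[
\codepth(A_\p)\leq\codepth(\widehat A_P)\leq\pd_{Q_P}(\widehat A_P)\leq\pd_Q(\widehat A)=\codepth(A).\qedhere
\]
\end{proof}

\section{Generation of singularity categories}\label{Section main}

Here we prove Theorems \ref{T1} and \ref{T2}. Our first goal is Proposition \ref{generic}, which needs two lemmas. A variant of the first one in equal characteristic occurs in the proof of Popescu's theorem; see the chapter ``Smoothing Ring Maps'' of \cite{Stacks}.

\begin{lemma}\label{artinian}
Let $(A,\m,k)$ be an Artinian local ring. There are an Artinian local ring $(A_0,\m_0)$, essentially of finite type over $\Z$, and a flat homomorphism $A_0\to A$ with $\m_0A=\m$.
\end{lemma}

\begin{proof}
Let $\ell\geq0$ be the characteristic of $k$, and choose $n\geq1$ with $\m^n=0$. Put $C=k$ if $\ell=0$. Otherwise let $C$ be the quotient by $\ell^n$ of a Cohen ring with residue field $k$. By Cohen's structure theorem, $A=C[X]/\fb$ for a finite set of variables $X$ and an ideal $\fb\supseteq(X)^n$. Fix finitely many generators of $\fb$, including the monomials of degree $n$, and let $\Sigma\subseteq C$ be the set of their coefficients.

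It suffices to find an Artinian local ring $C_0$, essentially of finite type over $\Z$ and with maximal ideal $\ell C_0$, and a flat homomorphism $C_0\to C$ whose image contains $\Sigma$. Indeed, the chosen generators then define a quotient $A_0$ of $C_0[X]$ with $A_0\otimes_{C_0}C=A$, and the maximal ideals of $A_0$ and $A$ are both generated by $\ell$ and $X$. If $\ell=0$, take $C_0=\mathbb Q(\Sigma)$.

Assume $\ell>0$, and denote residues in $k$ by bars. Let $T\subseteq C$ lift an $\ell$-basis of $k$, so that $k=k^{\ell^n}[\overline T]$. The subring $C'$ of $C$ generated by $T$ and all $\ell^n$-th powers satisfies $C=C'+\ell C$, and hence $C=C'$. So $\Sigma$ lies in the subring generated by finitely many distinct $t_1,\dots,t_r\in T$ and finitely many powers $a_1^{\ell^n},\dots,a_s^{\ell^n}$. Let $k_0\subseteq k$ be the subfield generated by the $\bar t_i$ and the $\bar a_j$. The $\bar t_i$ are $\ell$-independent in $k$, hence in $k_0$. So we can choose $t_{r+1},\dots,t_u\in C$ such that $\bar t_1,\dots,\bar t_u$ is an $\ell$-basis of $k_0$. As $k_0$ is finitely generated over $\mathbb F_\ell$, this is a separating transcendence basis; see \cite[\S26]{Matsumura}.

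Sending $Y_i$ to $t_i$ defines a local homomorphism from $C_1=(\Z/\ell^n)[Y_1,\dots,Y_u]_{(\ell)}$ to $C$, and $k_0$ is a finite separable extension of $C_1/\ell C_1$. Lift the minimal polynomial of a primitive element to a monic $\varphi\in C_1[Z]$, and set $C_0=C_1[Z]/(\varphi)$. Hensel's lemma gives a $C_1$-algebra map $C_0\to C$ that reduces modulo $\ell$ to the inclusion $k_0\subseteq k$. It is flat by the local flatness criterion, because both rings are flat over $\Z/\ell^n$. Its image contains the $t_i$, and for each $j$ it contains an element $c_j\equiv a_j\pmod\ell$. Since $c_j^{\ell^n}=a_j^{\ell^n}$ in $C$, the image contains $\Sigma$.
\end{proof}

Part (1) of the next lemma goes back to Serre. For the maximal ideal of a local ring, part (2) is known from work of Levin; see \cite[Sections 4.1 and 6.3]{Avramov}.

\begin{lemma}\label{serre}
Let $I$ be an ideal generated by $\x=x_1,\dots,x_e$, and put $S=R/I$ and $K=K(\x;R)$. For $n>e$, let $\overline K$ be the quotient of $K$ by the dg ideal $\bigoplus_iI^{n-i}K_i$. The following hold for all $n\gg0$.
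\begin{enumerate}
\item The map $K\to\overline K$ is a quasi-isomorphism.
\item The map $\Ext^*_{R/I^n}(S,N)\to\Ext^*_R(S,N)$ is surjective for every $S$-module $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The dg ideal is the strand of degree $n$ in the Koszul complex on $x_1T,\dots,x_eT$ over the Rees algebra $R[IT]$. The homology of that Koszul complex is a finitely generated graded module annihilated by all elements of positive degree, so it vanishes in large degrees.

(2) Put $K'=K/I^nK$ and $\Lambda=K/IK$. There are maps of dg algebras $K\to K'\to\overline K\to\Lambda\to S$. By (1), the composite of the restriction maps
$$
\Ext^*_{\overline K}(\Lambda,N)\to\Ext^*_{K'}(\Lambda,N)\to\Ext^*_K(\Lambda,N)
$$
is bijective, so the second map is surjective. Since $\Lambda\cong K\lotimes_RS$ and $\Lambda\cong K'\lotimes_{R/I^n}S$, adjunction identifies the second map with the one in the statement.
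\end{proof}

The point of the following result is that $b$ and $g$ do not depend on $j$.

\begin{proposition}\label{generic}
Let $\p$ be a prime ideal of $R$ and $S=R/\p$. There exist $b\in R\setminus\p$ and $g\geq1$ with the following property. For arbitrary $S_b$-modules $N,N'$, each $i\geq g$, and each $\alpha\in\Ext^i_{S_b}(N,N')$, the map
$$
\Ext^j_R(S,N)\to\Ext^{j+i}_R(S,N')
$$
given by composition with $\alpha$ is zero for all $j$.
\end{proposition}

\begin{proof}
By Lemma \ref{serre} (2), it is enough to prove the statement for $R/\p^n$ with $n$ large. So we may assume that $R_\p$ is Artinian. By Lemma \ref{artinian}, there are a finitely generated $\Z$-algebra $R_0$, a minimal prime ideal $\p_0$ of $R_0$, and a flat homomorphism $(R_0)_{\p_0}\to R_\p$ with $\p_0R_\p=\p R_\p$. Put $S_0=R_0/\p_0$. After inverting one element of $R_0\setminus\p_0$, we may assume that $S_0$ is regular, that $\p_0$ is nilpotent, and that each $\p_0^i/\p_0^{i+1}$ is free over $S_0$. In particular, $\p_0$ has a finite filtration with factors isomorphic to $S_0$.

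As $R_0$ is finitely presented, $R_0\to R_\p$ factors through $R_b$ for some $b\notin\p$. The $R_b$-module $\Tor_1^{R_0}(S_0,R_b)$ is finitely generated and vanishes at $\p$. Replacing $b$ by a multiple, we obtain
$$
\p_0R_b=\p R_b\quad\text{and}\quad\Tor_1^{R_0}(S_0,R_b)=0.
$$
For $i\geq1$ we have $\Tor_{i+1}^{R_0}(S_0,R_b)\cong\Tor_i^{R_0}(\p_0,R_b)$. The filtration of $\p_0$ and induction now show that $\Tor_i^{R_0}(S_0,R_b)=0$ for all $i\geq1$. Thus $S_0\lotimes_{R_0}R_b\cong S_b$, and there are isomorphisms
$$
\Ext^j_R(S,Y)\cong\Ext^j_{R_b}(S_b,Y)\cong\Ext^j_{R_0}(S_0,Y),
$$
natural in $Y\in\D(R_b)$. Set $g=\dim(S_0)+1$, which exceeds the global dimension of $S_0$. For $i\geq g$, the morphism $\alpha\colon N\to N'[i]$ becomes zero in $\D(S_0)$, hence in $\D(R_0)$. So it induces zero on $\Ext^j_{R_0}(S_0,-)$.
\end{proof}

\begin{chunk}\label{setup}
Let $\p$ be a prime ideal of $R$, and put $S=R/\p$ and $e=\edim(R_\p)$. Choose $\x=x_1,\dots,x_e$ in $\p$ generating $\p R_\p$. By generic freeness, the following hold for general $\q\in V(\p)$: the sequence $\x$ generates $\p R_\q$, the $S_\q$-module $\p R_\q/\p^2R_\q$ is free of rank $e$, and each $\h_i(\x;R_\q)$ is free over $S_\q$. We claim that for such $\q$,
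\begin{equation}\label{jump}
\codepth(R_\q)-\codepth(R_\p)=\delta(R_\q,\p R_\q).
\end{equation}

By freeness, the top nonzero $\h_i(\x;R_\q)$ occurs in the same degree as at $\p$, namely $i=e-\depth(R_\p)$. Let $\y=y_1,\dots,y_r$ generate $\q$. Each nonzero $\h_i(\x;R_\q)$ has its top Koszul homology on $\y$ in degree $r-\depth(S_\q)$. The corner term of the spectral sequence $\h_j(\y;\h_i(\x;R_\q))\Rightarrow\h_{i+j}(\y,\x;R_\q)$ therefore gives
$$
e+r-\depth(R_\q)=(e-\depth(R_\p))+(r-\depth(S_\q)).
$$
So $\depth(R_\q)=\depth(R_\p)+\depth(S_\q)$, which is equivalent to \eqref{jump}.
\end{chunk}

\begin{theorem}\label{one prime}
Let $\p$ be a prime ideal of $R$ and $S=R/\p$. The following are equivalent.
\begin{enumerate}
\item $\codepth(R_\q)=\codepth(R_\p)$ for general $\q\in V(\p)$.
\item $k(\q)\in\thick_{\D(R_\q)}(S_\q)$ for general $\q\in V(\p)$.
\item There is $G\in\D^f(R)$ with $k(\q)\in\thick_{\D(R_\q)}(G_\q)$ for general $\q\in V(\p)$.
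\end{enumerate}
When they hold, $S_\q$ is a complete intersection for general $\q\in V(\p)$.
\end{theorem}

\begin{proof}
We only consider primes $\q$ as in \ref{setup}. The implication $(1)\Rightarrow(2)$ and the last assertion follow from \eqref{jump} and Proposition \ref{dichotomy} (2), while $(2)\Rightarrow(3)$ is trivial.

$(3)\Rightarrow(2)$: Let $K$ be the Koszul complex on a generating set of $\p$. The total homology of $K\otimes_RG$ is a finitely generated $S$-module, so it is free at a general $\q\in V(\p)$. For such $\q$, the complex $K\otimes_RG_\q$ lies in $\thick_{\D(R_\q)}(S_\q)$. If moreover $k(\q)\in\thick_{\D(R_\q)}(G_\q)$, then $K\otimes_Rk(\q)$ lies in $\thick_{\D(R_\q)}(S_\q)$ as well. This complex has zero differential, so $k(\q)$ is a direct summand of it.

$(2)\Rightarrow(1)$: Take $b$ and $g$ from Proposition \ref{generic}. Let $\q$ be such that $b\notin\q$ and $k=k(\q)$ lies in $\thick_{\D(R_\q)}(S_\q)$, and let $\chi\in\Ext^2_{S_\q}(k,k)$. Consider the complexes $Y\in\D(R_\q)$ such that composition with some power of $\chi$ annihilates all of $\Ext^*_{R_\q}(Y,k)$. They form a thick subcategory. It contains $S_\q$, since $\chi^g$ annihilates $\Ext^*_{R_\q}(S_\q,k)\cong\Ext^*_R(S,k)$ by Proposition \ref{generic}. Hence it contains $k$, and so the image of $\chi$ in $\Ext^*_{R_\q}(k,k)$ is nilpotent. As $\chi$ was arbitrary, Proposition \ref{dichotomy} gives $\delta(R_\q,\p R_\q)=0$. Now apply \eqref{jump}.
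\end{proof}

\begin{theorem}\label{main}
For a commutative Noetherian ring $R$, the following are equivalent.
\begin{enumerate}
\item $\D_{\sg}(R)$ has a generator.
\item $\D^f(R)$ has a generator.
\item $\mo(R)$ has a generator.
\item The codepth is upper semicontinuous on $\Spec(R)$.
\item For each prime ideal $\p$, one has $\codepth(R_\q)=\codepth(R_\p)$ for general $\q\in V(\p)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first three conditions are equivalent by \ref{def mod gen}. The last two are equivalent by \ref{nagata} and Corollary \ref{monotone} (2).

$(2)\Rightarrow(5)$: If $G$ generates $\D^f(R)$, then it builds $R/\q$, so $k(\q)\in\thick_{\D(R_\q)}(G_\q)$ for every $\q$. Apply Theorem \ref{one prime}.

$(5)\Rightarrow(2)$: By Theorem \ref{one prime}, each $V(\p)$ has a nonempty open subset $U_\p$ such that $k(\q)\in\thick_{\D(R_\q)}((R/\p)_\q)$ for all $\q\in U_\p$. By Noetherian induction, finitely many of these sets $U_{\p_1},\dots,U_{\p_r}$ cover $\Spec(R)$. Then $\bigoplus_iR/\p_i$ generates $\D^f(R)$ by \ref{local-global}.
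\end{proof}

\begin{corollary}\label{schemes}
For a Noetherian scheme $X$, the category $\D^b(\coh X)$ has a generator if and only if $x\mapsto\codepth(\mathcal O_{X,x})$ is upper semicontinuous.
\end{corollary}

\begin{proof}
Choose a finite affine open cover $X=\bigcup_iU_i$. Every coherent sheaf on $U_i$ extends to $X$, so a generator of $\D^b(\coh X)$ restricts to a generator on each $U_i$. Theorem \ref{main} then gives the semicontinuity. Conversely, if the codepth is upper semicontinuous, then each $\D^b(\coh U_i)$ is generated by a coherent sheaf. Extend these sheaves to $X$ and apply \ref{local-global} to their direct sum.
\end{proof}

\begin{corollary}\label{descent}
Let $R\to R'$ be a faithfully flat homomorphism with regular fibers. Then $\D_{\sg}(R)$ has a generator if and only if $\D_{\sg}(R')$ has one.
\end{corollary}

\begin{proof}
The map $\Spec(R')\to\Spec(R)$ preserves the codepth by Corollary \ref{monotone} (1), and it is a topological quotient map by faithful flatness. Apply Theorem \ref{main}.
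\end{proof}

Part (2) of the next result extends theorems of Greco and Marinari \cite{GM} and of Takahashi \cite{Takahashi} on excellent rings, as well as the closedness assertion of \cite[Theorem 1.2]{DLMO}; see also \cite{Kimura}.

\begin{theorem}\label{loci}
Suppose that $\mo(R)$ has a generator. Then:
\begin{enumerate}
\item For each prime ideal $\p$, the ring $(R/\p)_\q$ is a complete intersection for general $\q\in V(\p)$.
\item $\IID(M)$ is closed for each $M\in\mo(R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{main}, the conditions of Theorem \ref{one prime} hold for every $\p$. This gives (1).

(2) The complement of $\IID(M)$ is stable under generalization. Fix $\p\notin\IID(M)$; by \ref{nagata} we must show that $\q\notin\IID(M)$ for general $\q\in V(\p)$. Keep the notation of \ref{setup}, and choose $n\geq0$ with $\Ext^i_R(S,M)_\p=0$ for $i\geq n$. A general $\q$ is as in \ref{setup}, satisfies $k(\q)\in\thick_{\D(R_\q)}(S_\q)$, and has $\Ext^i_{R_\q}(S_\q,M_\q)=0$ for $n\leq i\leq n+e$.

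We show by induction that this vanishing holds for all $i\geq n$. Put $K=K(\x;R_\q)$ and consider the triangle $\tau_{\geq1}K\to K\to S_\q\to(\tau_{\geq1}K)[1]$. For $i>n+e$ we have $\Ext^i_{R_\q}(K,M_\q)=0$, so $\Ext^i_{R_\q}(S_\q,M_\q)$ is a quotient of $\Ext^{i-1}_{R_\q}(\tau_{\geq1}K,M_\q)$. The complex $\tau_{\geq1}K$ is an iterated extension of copies of $S_\q[j]$ with $1\leq j\leq e$, and $n\leq i-1-j<i$ for these $j$. So the latter module is zero by the induction hypothesis.

Since $k(\q)\in\thick_{\D(R_\q)}(S_\q)$, it follows that $\Ext^i_{R_\q}(k(\q),M_\q)=0$ for $i\gg0$. Hence $\id_{R_\q}(M_\q)<\infty$ by \cite[Proposition 3.1.14]{BH}.
\end{proof}

We close the section with the examples announced in the introduction. They are obtained by presenting Hochster's one-dimensional domain \cite{Hochster} as a hypersurface.

\begin{example}\label{example}
Set
$$
D_n=\CC[f,u_1,v_1,\dots,u_n,v_n]/(u_i^2-v_i^3-f\mid 1\leq i\leq n),\qquad D=\bigcup_nD_n.
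$$
Each $D_n$ is positively graded and free over $D_{n-1}$, where $D_0=\CC[f]$. The ring $D_n/fD_n$ is a tensor product of affine domains over $\CC$, so it is a domain; hence so is $D_n$. The ideals $\m_i=(u_i,v_i)D$ are prime and contain $f$, and $\m_i\cap D_n=fD_n$ for $i>n$. Let $Q$ be the localization of $D$ at the complement of $\bigcup_i\m_i$. We check that $Q$ is a regular Noetherian domain of dimension two.

Let $\fb\subseteq\bigcup_i\m_i$ be an ideal of $D$ containing an element of $D_n\setminus fD_n$. By prime avoidance, for each $N\geq n$ the ideal $\fb\cap D_N$ lies in some $\m_i$, and necessarily $i\leq n$. So $\fb$ lies in some $\m_i$. Thus the maximal ideals of $Q$ are the $\m_iQ$. The ring $D_{\m_i}$ is the union of the localizations of the $D_N$ at $(u_i,v_i)$, for $N\geq i$. These are regular local rings with regular system of parameters $u_i,v_i$, and the transition maps are flat. So $D_{\m_i}$ is Noetherian by \cite[$0_{\mathrm{III}}$, 10.3.1.3]{EGA}, and it is regular of dimension two. Finally, a nonzero ideal of $Q$ has the form $f^a\fb$ with $\fb\not\subseteq fQ$. Then $\fb$ is locally finitely generated and contains an element lying in only finitely many maximal ideals, so it is finitely generated.

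The ring $S=Q/fQ$ is a one-dimensional domain with infinitely many maximal ideals. Its codepth is $0$ at the generic point and $1$ at each closed point, so $\D_{\sg}(S)$ has no generator.

(1) Both $Q/f^2Q$ and $S[\varepsilon]/(\varepsilon^2)$ are square-zero extensions of $S$ by $S$, and both are singular at every prime. The first has codepth $1$ everywhere. The second has codepth $1$ at the generic point and $2$ at the closed points. By Theorem \ref{main}, the singularity category of the first ring has a generator and that of the second does not.

(2) The ring $R=Q[x]/(x^2-f)$ is a two-dimensional domain with $R/xR=S$. It is regular at the prime ideal $xR$ and singular at every maximal ideal, so $\D_{\sg}(R)$ has no generator. On the other hand, for $M\in\mo(R)$ the map
$$
M\to R\otimes_QM,\qquad m\mapsto x\otimes m+1\otimes xm,
$$
is $R$-linear, and its composite with the multiplication map $R\otimes_QM\to M$ is $2x$. As $\pd_R(R\otimes_QM)\leq2$, the element $x$ annihilates $M$ in $\D_{\sg}(R)$. Every object of $\D_{\sg}(R)$ is a shift of a module, so $\ann_R\D_{\sg}(R)\neq0$.
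\end{example}

\section{Extension generators and strong generators}\label{Section strong}

This section proves Theorem \ref{T3}. The tool is a relative version of the cohomological annihilator of a module from \cite{DLMO}.

\begin{chunk}\label{def relative}
Let $S$ be a quotient ring of $R$, let $M\in\mo(S)$, and let $n\geq1$. Recall that $\ca^n_{S|R}(M)$ is the ideal of $S$ annihilating the images of all the maps $\Ext^n_S(M,N)\to\Ext^n_R(M,N)$ with $N\in\mo(S)$. A free resolution of $M$ over $S$ gives a triangle
$$
P\longrightarrow M\xrightarrow{\ \theta^n_M\ }\Omega^n_S(M)[n]\longrightarrow P[1],
$$
where $P$ is a complex of finite free $S$-modules in degrees $0,\dots,n-1$. Every class in $\Ext^n_S(M,N)$ factors through $\theta^n_M$. Hence $\ca^n_{S|R}(M)$ is the annihilator of $\theta^n_M$, regarded as a morphism in $\D(R)$.
\end{chunk}

The induction in the next proof follows the pattern of \cite{IT2016, DLT}.

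\begin{lemma}\label{devissage}
(1) Suppose that for each prime ideal $\p$, with $S=R/\p$, there is $n\geq1$ such that $\bigcap_{M\in\mo(S)}\sqrt{\ca^n_{S|R}(M)}\neq0$. Then $\mo(R)$ has an extension generator.

(2) If the same holds without the radicals, then $\mo(R)$ has a strong generator.
\end{lemma}

\begin{proof}
Call an ideal $I$ \emph{good} if there is $G\in\D^f(R)$ such that each $M\in\mo(R/I)$ is a direct summand in $\D(R)$ of an object of $\add(G)^{*t}$ for some $t$. In case (2) we require $t$ to be independent of $M$. By \ref{syzygy}, it suffices to show that the zero ideal is good.

The unit ideal is good. If $I$ and $J$ are good, then so is every ideal containing $IJ$, by the sequences $0\to IM\to M\to M/IM\to0$. Thus, if some ideal is not good, then a maximal such ideal $\p$ is prime. Put $S=R/\p$. Choose $n$ as in the hypothesis, and $b\in R\setminus\p$ whose image lies in the intersection. The ideal $\p+bR$ is good; let $G$ be a complex that witnesses this.

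Let $M\in\mo(S)$. Then $b^j\theta^n_M=0$ in $\D(R)$ for some $j\geq1$, and we can take $j=1$ in case (2). Let $C$ be the cone of $b^j\colon M\to M$. The octahedral axiom, applied to the zero composite $\theta^n_M\circ b^j$, gives a triangle
$$
C[-1]\to M\oplus\Omega^n_S(M)[n-1]\to P\to C.
$$
The complex $C[-1]$ is an extension of $(M/b^jM)[-1]$ by $(0:_Mb^j)$, and each of these two modules has a filtration of length $j$ with factors in $\mo(R/(\p+bR))$. Hence $G\oplus G[-1]\oplus\bigoplus_{i=0}^{n-1}S[i]$ witnesses that $\p$ is good, a contradiction.
\end{proof}

\begin{theorem}\label{extension}
The category $\mo(R)$ has an extension generator if and only if $\dim(R)$ is finite and the codepth is upper semicontinuous on $\Spec(R)$.
\end{theorem}

\begin{proof}
If there is an extension generator, then $\dim(R)$ is finite by \cite[Theorem 1.3 (1)]{DLMO}, and the codepth is upper semicontinuous by Theorem \ref{main}.

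For the converse we verify the hypothesis of Lemma \ref{devissage} (1). Fix $\p$ and keep the notation of \ref{setup}. Choose $b$ and $g$ as in Proposition \ref{generic}. Replacing $b$ by a multiple, we may assume that each $\q\in V(\p)\setminus V(b)$ is as in \ref{setup} and has $\delta(R_\q,\p R_\q)=0$. Put $m=e+\dim(R)+1$ and $n=gm$.

Let $M\in\mo(S)$ and $\q\in V(\p)\setminus V(b)$. Write $A$ and $B$ for the completions of $R_\q$ and $S_\q$. Since $\edim(A)=e+\depth(B)<m$, Proposition \ref{dichotomy} (2) gives $M\otimes_RA\in\thick^m_{\D(A)}(B)$. The morphism $\theta^n_M\otimes_RA$ is a composite of $m$ morphisms, each a shift of a class in $\Ext^g_B(N,N')$ for some $B$-modules $N,N'$. By Proposition \ref{generic}, each of them induces zero on $\Ext^*_A(B,-)\cong\Ext^*_R(S,-)$. So $\theta^n_M\otimes_RA=0$ in $\D(A)$ by \ref{ghost}.

By faithful flatness, the element $\theta^n_M$ of the $S$-module $\Ext^n_R(M,\Omega^n_S(M))$ vanishes at $\q$. This holds for all $\q\in V(\p)\setminus V(b)$, so a power of $b$ annihilates $\theta^n_M$. Thus the image of $b$ lies in $\sqrt{\ca^n_{S|R}(M)}$ for every $M$.
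\end{proof}

For strong generators we need to bound the shifts that are used to build a module. The truncation argument below is in the spirit of Neeman \cite{Neeman}.

\begin{lemma}\label{window}
Let $G$ and $M$ be $R$-modules with $M\in\thick^n_{\D(R)}(G)$. For $W\subseteq\Z$, let $\A_W$ be the class of finite direct sums of complexes $G[i]$ with $i\in W$. Then $M$ is a direct summand of an object of $\A_{[-n,n]}^{*n}$.
\end{lemma}

\begin{proof}
We use that $\Hom_{\D(R)}(Y,Z)=0$ if, for some $c$, the homology of $Y$ lies in degrees $\geq c$ and that of $Z$ in degrees $<c$. Fix $W$, and abbreviate $\A_{\geq a}=\A_{W\cap[a,\infty)}$ and $\A_{<a}=\A_{W\cap(-\infty,a)}$. We claim that
\begin{equation}\label{sort}
\A_W^{*n}\subseteq\A_{\geq a}^{*n}*\A_{<a+n}^{*n}\qquad\text{for all }a\in\Z.
\end{equation}
This is trivial for $n=0$. By induction,
$$
\A_W^{*n}\subseteq\A_{\geq a}^{*(n-1)}*\A_{<a+n-1}^{*(n-1)}*\A_{\geq a+n}*\A_{<a+n}.
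$$
If $Z$ belongs to the second factor and $Y$ to the third, then $\Hom_{\D(R)}(Y,Z[1])=0$. So every extension of $Y$ by $Z$ splits, and we may interchange these two factors. This proves \eqref{sort}.

Let $M$ be a direct summand of $E\in\A_\Z^{*n}$. By \eqref{sort} with $W=\Z$ and $a=1$, there is a triangle $E'\to E\to E''\to E'[1]$ with $\Hom_{\D(R)}(E',M)=0$ and $E''\in\A_{(-\infty,n]}^{*n}$. The retraction $E\to M$ factors through $E''$, so $M$ is a direct summand of $E''$. By \eqref{sort} with $W=(-\infty,n]$ and $a=-n$, there is a triangle $E_1\to E''\to E_2\to E_1[1]$ with $E_1\in\A_{[-n,n]}^{*n}$ and $\Hom_{\D(R)}(M,E_2)=0$. The section $M\to E''$ factors through $E_1$, so $M$ is a direct summand of $E_1$.
\end{proof}

For a domain $R$ and $\p=0$, the implication $(2)\Rightarrow(3)$ below is due to Elagin and Lunts \cite{EL}.

\begin{theorem}\label{strong}
For a commutative Noetherian ring $R$, the following are equivalent.
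\begin{enumerate}
\item $\mo(R)$ has a strong generator.
\item $\D^f(R)$ has a strong generator.
\item For each prime ideal $\p$, with $S=R/\p$, there is $n\geq1$ such that $\bigcap_{M\in\mo(S)}\ca^n_{S|R}(M)\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is \cite[Corollary 4.6 and Lemma 7.1]{IT2016}, and $(3)\Rightarrow(1)$ is Lemma \ref{devissage} (2).

$(2)\Rightarrow(3)$: Replacing a strong generator by the direct sum of its homology modules, we get $\D^f(R)=\thick^n_{\D(R)}(G)$ for some $G\in\mo(R)$ and $n\geq1$. Let $F$ be a resolution of $G$ by finite free modules, and put $C_i=\Coker(F_{i+1}\to F_i)\otimes_RS$. For $S$-modules $N$ there are natural surjections $\Hom_S(C_i,N)\to\Ext^i_R(G,N)$. As $S$ is a domain, there is $0\neq b\in S$ such that multiplication by $b$ on $C_i$ factors through a free $S$-module for $0\leq i<2n$.

Let $0\to N'\to N''\to N\to0$ be an exact sequence of $S$-modules. For $i<2n$, each map in $b\Hom_S(C_i,N)$ lifts to $N''$. So $b$ annihilates the connecting map $\Ext^i_R(G,N)\to\Ext^{i+1}_R(G,N')$.

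Now let $M\in\mo(S)$. Up to sign, $\theta^n_M$ is the composite of the connecting morphisms
$$
\gamma_j\colon\Omega^{j-1}_S(M)[j-1]\to\Omega^j_S(M)[j],\qquad1\leq j\leq n.
$$
For $|i|\leq n$ we have $j-1-i<2n$, so each $b\gamma_j$ is $\A_{[-n,n]}$-ghost in $\D(R)$. By Lemma \ref{window} and \ref{ghost}, we get $b^n\theta^n_M=0$ in $\D(R)$. Thus $b^n\in\ca^n_{S|R}(M)$ for every $M$.
\end{proof}

By Example \ref{example}, generators do not pass to quotient rings. They do pass to sufficiently large thickenings.

\begin{proposition}\label{thickening}
Let $I$ be an ideal of $R$. If $\D^f(R)$ has a generator, respectively a strong generator, then so does $\D^f(R/I^n)$ for all $n\gg0$.
\end{proposition}

\begin{proof}
Keep the notation of Lemma \ref{serre}. The complex $\overline K$ consists of $R/I^n$-modules and is perfect over $R$. So $\Phi=\overline K\lotimes_R-$ is an exact functor from $\D^f(R)$ to $\D^f(R/I^n)$. For $M\in\mo(S)$ we have $\h_i(\Phi(M))\cong K_i\otimes_RM$. The projection $\overline K_e=R/I^{n-e}\to S$ induces a morphism
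$$
\Phi(M)\to(S\lotimes_RM)[e]\to M[e]
$$
in $\D(R/I^n)$, which is bijective on the top homology $\h_e$. Hence $M[e]$ is a direct summand of $\Phi(M)$.

Each finitely generated $R/I^n$-module has a filtration of length $n$ with factors in $\mo(S)$. Each bounded complex is an extension of two complexes with zero differential, formed from its cycles and its boundaries. It follows that $\Phi$ takes generators to generators and strong generators to strong generators.
\end{proof}

\begin{remark}\label{open}
(1) If $I$ is generated by a regular element, then Lemma \ref{serre} holds for $n=2$. So in Example \ref{example} the category $\D^f(Q/f^2Q)$ even has a strong generator, although that of the reduced ring $Q/fQ$ has no generator.

(2) For strong generation of $\D_{\sg}(R)$, Theorem \ref{main} gives a necessary condition and Theorem \ref{strong} a sufficient one. The sufficient condition is not necessary, as regular rings of infinite Krull dimension show. We do not know whether it is necessary when $\dim(R)$ is finite.
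\end{remark}

\end{document}
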